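# A Height Refinement of the Dragon Region Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai proved that the number of tilings of a dragon region, a six-sided generalization of Propp's Aztec dragon, is a power of 2 times a power of 3. We refine this count by the height function, with an independent variable for each of the six classes of faces of the dual graph. The two exponents are the sizes of a 3-core $\lambda$ and a 2-core $\mu$. The generating function is a product over the hooks of $\lambda$ and $\mu$, times the two-legged topological vertex with these legs. This gives an explicit $q$-analogue of Lai's formula for every dragon region.

## 1. Introduction

The *dragon lattice* is the dissection of the plane in which a triangle, a square, a hexagon and a square surround each vertex. A *tile* is a pair of adjacent fundamental regions. The tilings of a region $R$ are the perfect matchings of its dual graph, and $\mathrm M(R)$ denotes their number.

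Propp [18] conjectured that the Aztec dragon of order $n$ has $2^{n(n+1)}$ tilings. Wieland and Ciucu [4] proved this. Lai [12] extended the result to two families of *dragon regions*.

**Theorem 1.1 (Lai).** *Let $a,b,c\ge0$ and $b\ge2$. If $2b-a-2c$ and $3b-2a-2c$ are at least $-1$, then*
$$\mathrm M(DR^{(1)}_{a,b,c})=2^{(b-c+1)(2b-a-c)+(a-b)^2}\,3^{\binom{a-b+c}{2}}.$$
*If they are at least $1$, then*
$$\mathrm M(DR^{(2)}_{a,b,c})=2^{(b-c-1)(2b-a-c)+(a-b)^2}\,3^{\binom{a-b+c+1}{2}}.$$

Cottrell and Young [5] found three-variable height generating functions for the Aztec dragons of integer and half-integer order. Lai and Musiker [13] extended Theorem 1.1 to all six-sided contours without self-intersections, with weights coming from the $dP_3$ cluster algebra. Their edge weights are periodic, as are those of [12, Section 5], so they do not record the volume under the height function. Chiang, Musiker and Nguyen [3] showed that the six-variable height generating function gives the cluster variables with principal coefficients. Their formula is the sum over matchings itself. Berggren, Borodin and George [1] recently inverted the Kasteleyn matrices of astroidal zig-zag graphs, for weights that include all periodic ones.

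In this paper we evaluate the six-variable generating function for every contour without self-intersections, with no relation among the variables (Theorem 2.1). When all six variables equal $q$, it becomes
$$q^{\sum_l\mu_l(\lambda_l-l)}\prod_{\square\in\lambda}(1+q^{h(\square)})\prod_{\square\in\mu}(1-q^{3h(\square)})\;s_\mu(q^{1-\lambda_1},q^{2-\lambda_2},\dots).\tag{1.1}$$
Here $h(\square)$ is the hook length, $s_\mu$ is a Schur function, and the partitions $\lambda,\mu$ are read off from the contour. As $q\to1$, this tends to $2^{|\lambda|}3^{|\mu|}$, which is Theorem 1.1.

The proof uses several known ideas.

- Our recurrences are the birational Weyl group action of Kajiwara, Noumi and Yamada [9]; see [7] for its cluster form. Schur functions of cores occur in its rational solutions [10].
- The induction follows the prism walks of [13].
- The vertex is the two-legged vertex of Pandharipande and Thomas [17], coloured as in the orbifold theory [2, 14]. Condensation was applied to the vertex in [8, 14].
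- Lemma 3.2 replaces Kuo's condensation [11]. It imitates the Čech complex of a toric line bundle. I have not been able to consult the recent preprint [19], which may overlap with this lemma.

## 2. Dragon regions and their cores

Identify each fundamental region with its centre. The hexagons become the vertices of a triangular lattice $\mathbb T$ with unit edges. The squares become the midpoints of its edges, and the triangles become the centres of its unit triangles. We place $\mathbb T$ so that it contains the origin and has vertical edges. Squares are black and all other fundamental regions are white.

For $r\in\mathbb Z/6$ put
$$\ell_r(v)=\tfrac2{\sqrt3}\big\langle v,(\cos\tfrac{r\pi}3,\sin\tfrac{r\pi}3)\big\rangle .$$
A *label* is a vector $n=(n_0,\dots,n_5)\in\mathbb Z^6$ with sum $1$. The standard basis vectors $e_r$ are examples. Side $r$ of the *contour* of $n$ lies on the line $\ell_r=n_r$, and runs from line $r-1$ to line $r+1$. Its signed length in the direction $r\pi/3+\pi/2$ is $n_{r-1}+n_{r+1}-n_r$. We call the side positive or negative according to this number.

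Translating the contour adds to $n$ an element of the lattice $\Lambda$ generated by the vectors $e_r+e_{r+1}-e_{r+3}-e_{r+4}$. We call $n$ *admissible* if its contour is a simple closed curve.

Let $J(v)=\{r:\ell_r(v)\ge n_r\}$ for white $v$, and $J(v)=\{r:\ell_r(v)>n_r\}$ for black $v$. An *arc* of $J(v)$ is a maximal run of cyclically consecutive elements. By convention the empty and full sets have no arcs. For admissible $n$ define
$$R(n)=\{v: J(v)\text{ has exactly two arcs}\}.$$

Lemma 3.1 describes $R(n)$ geometrically. Each square on a negative side forms a forced tile with the triangle next to it. After these tiles are deleted, that description is Lai's definition of
$$\begin{aligned}
DR^{(1)}_{a,b,c}:&\quad n=(a,\ c+d,\ c-b,\ -b,\ 0,\ 0),&d&=2b-a-2c+1,\\
DR^{(2)}_{a,b,c}:&\quad n=(b,\ 0,\ 0,\ -a,\ -c-d,\ b-c),&d&=2b-a-2c-1.
\end{aligned}\tag{2.1}$$

Every face of the dual graph has four vertices: a hexagon $h$, a triangle $t$ and two squares. Give it *colour* $r$ if $t-h$ has direction $r\pi/3$. An *up-flip* exchanges the two matchings of a face so that the tile at $h$ turns clockwise.

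Weight the edges by Laurent monomials in $y_0,\dots,y_5$ so that an up-flip of colour $r$ multiplies the weight of a tiling by $y_r$. This is possible because the graph is planar. Let $\mathrm M_y(R)$ be the total weight of the tilings of $R$. We write $f\doteq g$ when $f/g$ is a Laurent monomial up to sign.

Let $F_n\doteq\mathrm M_y(R(n))$ be the polynomial with positive coefficients that is divisible by no $y_r$. This is the height generating function. The exponent of $y_r$ is the volume between a tiling and the lowest tiling, taken over the faces of colour $r$.

We now attach two partitions to $n$. The *type* of $n$ is $(m_0,m_1,m_2;k_0,k_1)$, where
$$m_i=n_{2i}+n_{2i+3},\qquad k_j=n_j+n_{j+2}+n_{j+4}.$$
Two labels have the same type exactly when they differ by an element of $\Lambda$. Choose integers $g_i\equiv i\pmod 3$ for $i\in\mathbb Z/3$, and $g'_j\equiv j\pmod 2$ for $j\in\mathbb Z/2$, such that
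$$g_{i-1}+1-g_i=3m_i,\qquad g'_{j-1}+1-g'_j=2k_j.$$
Put
$$A=\{x\in\mathbb Z:x<g_{x\bmod3}\},\qquad B=\{z\in\mathbb Z:z<g'_{z\bmod2}\}.$$
These sets are determined up to shifts by multiples of 3 and 2, respectively.

List their elements in decreasing order as $a_l=\lambda_l-l+\alpha$ and $b_l=\mu_l-l+\beta$, where $\lambda,\mu$ are partitions. The integers $\alpha,\beta$ are the *charges*. The partition $\lambda$ is a 3-core, and $\mu$ is a 2-core, that is, a staircase.

A *hook* of $A$ is a pair $x'<x$ with $x\in A$ and $x'\notin A$. It corresponds to a box of $\lambda$ with hook length $x-x'$. Counting hooks by the residues of their ends gives
$$|\lambda|=\binom{m_0}2+\binom{m_1}2+\binom{m_2}2,\qquad|\mu|=\binom{k_0}2.\tag{2.2}$$
For the labels (2.1), these are exactly the exponents in Theorem 1.1.

Define products over the hooks of $A$ and of $B$ by
$$H(A)=\prod_{(x',x)}\Big(1-\prod_{x'<i\le x}y_{2i}y_{2i+3}\Big),\qquad
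H(B)=\prod_{(z',z)}\Big(1-\prod_{z'<j\le z}y_{3j}y_{3j+2}y_{3j+4}\Big).$$
Finally, order the set
$$\Pi=\{(i,j,l)\in\mathbb Z^3:\ l\ge1,\ i\le\lambda_l,\ j\le\mu_l,\ \max(i,j)\ge1\}$$
coordinatewise. The *two-legged vertex* is the power series
$$Z(A,B)=\sum_I\ \prod_{(i,j,l)\in I}y_{2i+3j+l+2\alpha+3\beta},$$
where $I$ runs over the finite upper sets of $\Pi$.

**Theorem 2.1.** *For every admissible label $n$,*
$$F_n=H(A)\,H(B)\,Z(A,B).$$

For example, $n=(-1,1,0,0,0,1)$ has $\lambda=\mu=(1)$. The poset $\Pi$ is one box above two infinite chains, and the theorem gives
$$\begin{aligned}F_n&=(1-y_0y_3)(1-y_0y_2y_4)+y_0(1+y_3)(1+y_4+y_2y_4)\\&=1+y_0+y_0y_4+y_0y_3y_4+y_0y_2y_3y_4+y_0^2y_2y_3y_4.\end{aligned}$$
The six tilings of this region are indeed linked by five up-flips, of colours $0,4,3,2,0$.

## 3. Recurrences for the generating functions

A *seed* consists of types $\tau_r$, nonzero functions $X_r$ taken up to $\doteq$, and functions $Y_r$, for $r\in\mathbb Z/6$. The *initial seed* has $X_r=1$ and $Y_r=y_r$, and $\tau_r$ is the type of $e_r$.

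Let $(p,p')$ be $(2,3)$ or $(3,2)$, and let $C$ be a coset of $\langle p'\rangle$ in $\mathbb Z/6$. For $r\in C$ put
$$P_r=\begin{cases}1+Y_r,&p=2,\\1+Y_r+Y_rY_{r-2},&p=3,\end{cases}\qquad\varphi_r=\frac{Y_rP_{r-p'}}{P_r}.$$
The *move at $C$* makes the following changes for all $r\in C$, and no others:
$$X'_{r+p'}\doteq\frac{X_{r-p}X_{r-1}P_r}{X_r},\qquad \tau'_{r+p'}=\tau_{r-p}+\tau_{r-1}-\tau_r;\tag{R1}$$
$$Y'_r=\frac{Y_r}{\varphi_r\varphi_{r-p'}},\qquad Y_{r-p}\text{ and }Y_{r-1}\text{ are each multiplied by }\varphi_r.\tag{R2}$$
When $p=3$, each $Y_s$ with $s\notin C$ receives two factors. The rules for $X$ and $Y$ are subtraction-free, so nothing vanishes along the way from the initial seed.

We show that both sides of Theorem 2.1 obey these rules, starting with the tilings.

**Lemma 3.1.** *Let $n$ be admissible.*

*(a) Every $J(v)$ has one or two arcs.*

*(b) If $n\in e_r+\Lambda$, then $R(n)$ is one tile. Otherwise $R(n)$ consists of the points strictly inside the contour, the squares on negative sides, and the hexagons of the contour that lie on no negative side.*

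*(c) The two arcs of each $J(v)$, $v\in R(n)$, can be numbered so that the inclusion $J(b)\subseteq J(w)$ respects the numbering whenever a black $b$ and a white $w$ of $R(n)$ are adjacent.*

*Proof.* A point of line $r$ lies on side $r$ exactly when
$$(\ell_{r-1}-n_{r-1})(\ell_{r+1}-n_{r+1})\ge0.$$
For a point off the six lines, define $J$ as above, and let $\chi$ be one minus its number of arcs. Crossing line $r$ towards larger $\ell_r$ changes $\chi$ by $-1$ on a positive side, by $+1$ on a negative side, and by $0$ elsewhere. Since $\chi=0$ far away, $\chi$ is the winding number of the contour.

If $\chi=1$ inside, then $J$ is always empty or always full there. All nonzero sides then have the same sign, so the signed lengths cannot sum to $1$. Hence generic points have two arcs inside the contour and one arc outside.

A line through $v$ whose side misses $v$ affects only the length of an arc, and may be ignored. This settles all $v$ off the contour. An inner point of side $r$ behaves like a nearby point with $\ell_r>n_r$ if it is white, and like one with $\ell_r<n_r$ if it is black.

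Now let $v$ be a corner on sides $r,\dots,r'$, of which only the first and last have nonzero length.

- If $r'=r+4$, then $n$ is a translate of a basis vector and the contour is a unit triangle. Here $J(v)$ has one arc and $R(n)$ is one tile.
- If $r'\le r+3$ and one of the two sides is negative, sliding $v$ slightly along that side keeps $r,\dots,r'$ in $J(v)$.
- If $r'\le r+3$ and both sides are positive, then $r'\le r+2$, because the contour does not retrace itself. Sliding $v$ along side $r$ shrinks the arc $\{r,\dots,r'\}$ to $\{r\}$.

This proves (a) and (b).

For (c), let $t$ be a triangle inside the contour. Let $b,h\in R(n)$ be a square and a hexagon on the boundary of its unit triangle. Then $J(b)\subseteq J(t)\subseteq J(h)$. The first two sets differ by at most one index, so their arcs correspond bijectively.

Suppose the second inclusion is not bijective on arcs. Then one arc of $J(h)$ misses $J(t)$, and the other contains both arcs of $J(t)$. Every index of $J(h)\setminus J(t)$ is a line through $h$. So each of the two arcs contains either two consecutive lines through $h$, or a line through $h$ whose neighbours are both in or both out of $J(h)$. In either case it contains a side through $h$. But the sides through $h$ are consecutive and belong to $J(h)$, a contradiction.

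Thus each edge gives a bijection of arcs, and these compose to the identity around each face. By (b), every cycle in the dual graph of $R(n)$ is filled by faces. This gives (c). ∎

Define the *levels* $d_r(v)=\lfloor\ell_r(v)\rfloor$ for white $v$ and $d_r(v)=\lceil\ell_r(v)\rceil-1$ for black $v$. Then $J(v)=\{r:d_r(v)\ge n_r\}$, and $d_r(b)\le d_r(w)$ along every edge.

The set $\{d_r=i,\ d_{r+1}=j\}$ consists of a hexagon $h$, the triangles in directions $r\pi/3$ and $(r+1)\pi/3$ from $h$, and three squares. It has a unique perfect matching. The hexagon takes the square between the two triangles, and each triangle takes its square opposite $h$. Let $c_r(i,j)$ be the weight of this matching.

**Lemma 3.2.** *Fix $N_0$ and take $N$ sufficiently large. There is a function $\Delta$, defined on all labels with $\max|n_r|\le N_0$, with the following properties.*

*(a) If $\nu\in\mathbb Z^6$ has sum $3$ and $\Delta_{rs}=\Delta(\nu-e_r-e_s)$, then*
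$$\Delta_{rt}\Delta_{su}=\Delta_{rs}\Delta_{tu}+\Delta_{ru}\Delta_{st}\tag{3.1}$$
*for distinct $r,s,t,u$ in cyclic order.*

*(b) For admissible $n$ we have $\Delta(n)=\pm\,\omega(n)\,\mathrm M_y(R(n))$, where*
$$\omega(n)=\prod_r\ \prod_{n_r\le i<N}\ \prod_{n_{r+1}\le j<N}c_r(i,j).$$

*Proof.* Give the edges signs, with an odd number of minus signs on each face. For a finite vertex set $S$, let $K_S$ be the signed weighted adjacency map from the span of its white vertices to the span of its black vertices. We regard it as a two-term complex over $\mathbb Q(y)$. By Kasteleyn's theorem and Lemma 3.1(b), $\det K_{R(n)}=\pm\mathrm M_y(R(n))$.

Consider the finite sets
$$\begin{aligned}
U&=\{d_r<N\text{ for all }r\},\\
T_r&=\{d_r\ge n_r\text{ and }d_{r-1},d_r,d_{r+1}<N\},\\
S_r&=\{n_r\le d_r<N,\ n_{r+1}\le d_{r+1}<N\}.
\end{aligned}$$
They form a double complex
$$K_U\longrightarrow\bigoplus_rK_{T_r}\longrightarrow\bigoplus_rK_{S_r}.\tag{3.2}$$
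Each map sends a vertex to itself if it belongs to the target, and to zero otherwise. The set $T_r$ maps to $S_r$ with sign $+$ and to $S_{r-1}$ with sign $-$. These are chain maps because levels do not increase from white to black. We compute the determinant of the total complex [6, Appendix A] in two ways.

*By vertices.* Let $n$ be admissible. For $v\in U$, the part of (3.2) spanned by $v$ is the augmented cochain complex of the subgraph of the 6-cycle induced on $J(v)$. By Lemma 3.1(a), its integral cohomology is $\mathbb Z$ in the middle if $v\in R(n)$, and is zero otherwise.

If $v\notin U$, then $v$ is far from the origin. So $J(v)$ is a single arc, and it contains the nonempty arc $I=\{r:d_r(v)\ge N\}$. Each component of $J(v)\setminus I$ is a path with one end next to $I$. It contributes all its edges and all its vertices except that end, which is an exact complex over $\mathbb Z$.

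By Lemma 3.1(c), the map induced from white to black cohomology is $K_{R(n)}$. Hence the determinant is $\pm\mathrm M_y(R(n))$.

*By sets.* Now let $n$ be any label in the given range. The maps $K_{S_r}$ are block triangular, and the product of their determinants is $\pm\omega(n)$.

The part of $T_r$ at level $d_r=i$ is a path with a square at each end, together with some triangles that each have a private pendant square. Deleting a chosen end square $b_{r,i}$ leaves a unique perfect matching, whose weight we call $u_r(i)$. Thus $K_{T_r}$ is injective, and its cokernel has basis $b_{r,i}$, $n_r\le i<N$.

The map $K_U$ is also injective, being a restriction of $K_{T_r}$ for very negative $n_r$. The set $U$ is a regular hexagon of side $N$, with its black boundary points but not its white ones. By Euler's formula, $V=\operatorname{coker}K_U$ has dimension $6N-1$.

The coordinates of $V\to\operatorname{coker}K_{T_r}$ are linear forms $\psi_{r,i}$ on $V$. They do not depend on $n$, since raising $n_r$ only discards the lowest coordinate. There are $\sum_r(N-n_r)=6N-1$ of them. The determinant of (3.2) is therefore $\pm\Delta(n)/\omega(n)$, where
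$$\Delta(n)=\kappa\det\big(u_r(i)\,\psi_{r,i}\big)_{0\le r\le5,\ n_r\le i<N}.$$
The rows are in lexicographic order, and $\kappa\ne0$ depends only on $K_U$ and a basis of $V$. If the complex is not exact, both computations give zero. This proves (b).

Part (a) is the three-term Plücker relation for this determinant. Moving the two extra rows to the front gives each of the three products the same sign. ∎

The proof of Theorem 2.1 for a given $n$ uses only finitely many labels, and these do not depend on $N_0$. We take $N_0$ large and no longer mention it.

Write $[r]=\Delta(e_r)$, $[rs|t]=\Delta(e_r+e_s-e_t)$, and so on. A solution $\Delta$ of (3.1) *carries* $(X,Y)$ if $\Delta$ and all its $\Lambda$-translates satisfy
$$[r]\doteq X_r,\qquad\frac{[r+1]\,[r-1,r|r+3]}{[r-1]\,[r,r+1|r+3]}=Y_r.\tag{3.3}$$

**Lemma 3.3.** *(a) The function of Lemma 3.2 carries the initial seed.*

*(b) For each $C$ there is an affine bijection $\sigma$ of the labels that preserves (3.1) and congruence modulo $\Lambda$, and has the following properties. Modulo $\Lambda$, it fixes $e_r$ for $r\notin C$ and sends $e_{r+p'}$ to $e_{r-p}+e_{r-1}-e_r$ for $r\in C$. If $\Delta$ carries $(X,Y)$, then $\Delta\circ\sigma$ carries $(X',Y')$.*

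*Proof.* Taking $\nu=e_{r-1}+e_r+e_{r+1}$ in (3.1) gives
$$[r]\,[r-1,r+1|r+3]=[r+1]\,[r-1,r|r+3]+[r-1]\,[r,r+1|r+3].\tag{3.4}$$

(a) Let $h,b_-,t,b_+$ be the face of colour $r$ at the origin $h$, with $b_+$ counterclockwise from $b_-$. The region $R(e_r)$ is the tile formed by $t$ and its square opposite $h$. Call its weight $\epsilon_r$. In particular, $[r]\doteq1$.

The regions of $e_{r-1}+e_r-e_{r+3}$ and $e_r+e_{r+1}-e_{r+3}$ are the tiles $tb_+$ and $tb_-$. The factors $\omega$ cancel from the ratio in (3.3), except for $c_{r-1}(0,0)/c_r(0,0)$. So that ratio is
$$\pm\frac{\mathrm{wt}(hb_-)\,\epsilon_{r-1}\epsilon_r\cdot\epsilon_{r+1}\cdot\mathrm{wt}(tb_+)}{\mathrm{wt}(hb_+)\,\epsilon_r\epsilon_{r+1}\cdot\epsilon_{r-1}\cdot\mathrm{wt}(tb_-)}=\pm y_r.$$
The region of $e_{r-1}+e_{r+1}-e_{r+3}$ is this face together with two forced tiles. Thus the left side of (3.4) is $\doteq1+y_r$, and the sign is $+$. The same argument works at every hexagon.

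(b) By rotation it suffices to treat two cosets. For both maps below, the assertions about labels follow by substitution. The relations (3.1) are preserved by translations, by dihedral permutations of the indices, and by negation.

*The coset $\{1,4\}$.* Put $\sigma(n)_r=(e_2+e_3)_r-n_{5-r}$. Use (3.4) with $r=1$, and with $r=4$ translated by $e_1+e_2-e_4-e_5$. This gives
$$[1][02|4]=[0][12|4](1+Y_1),\qquad[12|5][23|4]=[12|4][23|5](1+Y_4^{-1}).$$
These are (R1). Substituting $\sigma$ into (3.3) gives
$$Y_1'=\frac{[2][123|45]}{[23|5][12|4]}=\frac1{Y_4},\qquad
Y_2'=\frac{[3][02|4]}{[23|4][0]}=Y_2\,\frac{1+Y_1}{1+Y_4^{-1}}=Y_2\varphi_4 .$$
The reflection $r\mapsto5-r$ commutes with $\sigma$ and sends $Y_r$ to $1/Y_{5-r}$. It yields $Y_3'=Y_3\varphi_4$. Rotation by 3 commutes with $\sigma$ modulo $\Lambda$ and gives the rest of (R2).

*The coset $\{1,3,5\}$.* Put $\sigma(n)_r=n_{r+3}+(e_2-e_5)_r$. Take any $\nu\in e_0+e_1+e_2+\Lambda$. This class is invariant under rotation by 2. We have
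$$Y_1=\frac{\Delta_{01}\Delta_{24}}{\Delta_{12}\Delta_{40}},$$
together with its rotations by 2 and 4. The relations for $\{0,1,2,4\}$ and $\{1,2,3,4\}$ give
$$\Delta_{14}=\frac{\Delta_{12}\Delta_{40}(1+Y_1)}{\Delta_{02}},\qquad
\Delta_{13}=\frac{\Delta_{12}\Delta_{34}P_3}{\Delta_{24}}.$$
The second identity and its rotations are (R1). They also give
$$Y_1'=\frac{\Delta_{34}\Delta_{51}}{\Delta_{45}\Delta_{13}}=\frac{P_1}{Y_5P_3}=\frac{Y_1}{\varphi_1\varphi_5}.$$
Evaluate $\Delta_{51}$ at $\nu=e_0+e_1+e_2$, and $\Delta_{35}$ at $\nu=e_2+e_3+e_4$. We get
$$[02|5]=\frac{[12|5][0]P_1}{[1]},\qquad[24|5]=\frac{[4][23|5]P_5}{[3]Y_3Y_5}.$$
Therefore
$$Y_2'=\frac{[02|5][4]}{[24|5][0]}=Y_2\,\frac{Y_3Y_5P_1}{P_5}=Y_2\varphi_3\varphi_5.$$
Rotation by 2 commutes with $\sigma$ modulo $\Lambda$ and gives the rest of (R2). ∎

We turn to the right side of Theorem 2.1. The definitions of $H$ and $Z$ make sense for any partitions $\lambda,\mu$ and any charges.

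Give the weight $y_{2i+3j}$ to the unit *cell* with upper right corner $(i,j)$. A *path from $x$ to $z$* takes north and west steps. It begins along the vertical line of abscissa $x$ and ends along the horizontal line of ordinate $z$. Its weight is the product of the finitely many cells between it and its *corner* $(x,z)$.

Translate layer $l$ of an upper set of $\Pi$ by $(\alpha-l,\beta-l)$. It becomes the set of cells cut off by a path from $a_l$ to $b_l$, with the same weight. The conditions between successive layers say that these paths are disjoint. Thus $Z(A,B)$ counts families of disjoint paths from $a_l$ to $b_l$, all but finitely many of which pass through their corners. If $\lambda_l=\mu_l=0$, the $l$th path must pass through its corner. Put
$$E(x,z)=\prod_{1\le i\le x,\ 1\le j\le z}y_{2i+3j}^{-1},\qquad D(A,B)=Z(A,B)\prod_{l\ge1}E(a_l,b_l).$$
Only finitely many factors differ from 1.

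**Lemma 3.4.** *Let $\lambda,\mu$ have fewer than $L$ parts, and suppose that $x_0=\alpha-L$ and $z_0=\beta-L$ are positive. Let $x>x'$ lie outside $A$, and let $z$ lie outside $B$. Writing $Ax$ for $A\cup\{x\}$, we have*
$$D(Ax,Bz)\,D(Ax',B)-D(Ax,B)\,D(Ax',Bz)=D(A,B)\,D(Axx',Bz).$$

*Proof.* Delete the lattice points with abscissa less than $x_0$ and ordinate less than $z_0$. In the remaining graph, the weight of a path times its factor $E$ is a product of weights of steps. Indeed, a cell with $i\le0$ can be charged to the north step in its row, and a cell with $i\ge1$ to the west step in its column.

Form the matrix of path sums for these step weights. Its sources are the elements of $Axx'$ that are at least $x_0$. Its sinks are the elements of $Bz$ that are at least $z_0$, followed by the point $*=(x_0,z_0-1)$.

Apply the Lindström–Gessel–Viennot lemma. For $(A,B)$, $(Ax,Bz)$ and $(Ax',Bz)$, the forced paths fill the deleted quadrant. So $D$ is the corresponding minor without $*$, times one common monomial.

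For $(Ax,B)$, $(Ax',B)$ and $(Axx',Bz)$, the forced paths also fill the vertical ray ending at $*$. So $D$ is the corresponding minor with $*$, times a second common monomial.

Each product in the statement contains one factor of each kind. The statement is therefore the Desnanot–Jacobi identity for rows $x,x'$ and columns $z,*$. ∎

A *pair of chains* consists of increasing sequences $(A_i)_{i\in\mathbb Z}$ and $(B_j)_{j\in\mathbb Z}$ of such sets, with charges $i$ and $j$. We require that $A_{i+3}$ be $A_i$ shifted by 3, and that $B_{j+2}$ be $B_j$ shifted by 2. Each $(A_i,B_j)$ is then a pair of the form defined in Section 2, so it has a type.

Write $D_{i,j}=D(A_i,B_j)$ and $G_{i,j}=H(A_i)H(B_j)Z(A_i,B_j)$. The chains *carry* a seed if the following holds for all large $i,j$, with $r=2i+3j$. The pair $(A_i,B_j)$ has type $\tau_r$, and
$$G_{i,j}\doteq X_r,\qquad\frac{D_{i-1,j-1}D_{i+1,j}D_{i,j+1}}{D_{i,j-1}D_{i-1,j}D_{i+1,j+1}}=Y_r.\tag{3.5}$$

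**Lemma 3.5.** *Every seed obtained from the initial seed by moves is carried by a pair of chains.*

*Proof.* For $A_i=\{x:x<i\}$ and $B_j=\{z:z<j\}$, the types are the initial ones and $G_{i,j}=1$. Since $D_{i+1,j+1}/D_{i,j}=E(i,j)$, the ratio in (3.5) is
$$\frac{E(i,j-1)E(i-1,j)}{E(i,j)E(i-1,j-1)}=y_{2i+3j}.$$

Suppose a seed is carried, and consider the move with $p=2$ and $C=2i+\langle3\rangle$. Write $A_i=A_{i-1}x'$ and $A_{i+1}=A_{i-1}xx'$. Replace $A_i$ by $A_i'=A_{i-1}x$, and do the same at all indices congruent to $i$ modulo 3.

The indicator functions of $A_i$ and $A_i'$ have the same sum as those of $A_{i-1}$ and $A_{i+1}$. Also,
$$m_s=\sum_{w\equiv s\ (\mathrm{mod}\ 3)}\big(\mathbf 1_A(w-1)-\mathbf 1_A(w)\big).$$
Hence the types obey (R1). If $1-\eta$ is the hook factor with ends $x,x'$, then comparing hooks gives
$$H(A_i)H(A_i')=(1-\eta)H(A_{i-1})H(A_{i+1}).\tag{3.6}$$

Put $\rho_j=D(A_i',B_j)/D_{i,j}$. By Lemma 3.4,
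$$\rho_{j+1}-\rho_j=\theta_j,\qquad\text{where}\quad\theta_j=\pm\frac{D_{i-1,j}D_{i+1,j+1}}{D_{i,j}D_{i,j+1}}.$$
The sign is that of $x-x'$. By (3.5), $\theta_{j-1}=Y_r\theta_j$.

Shifting $B_j$ down by $p$ does not change $Z$. It multiplies each $E(a_l,b_l)$ with large arguments by the weight of $p$ full rows of cells of length $a_l$. For large $i,j$, the decreasing lists of $A_i$ and $A'_i$ differ only at such positions $l$. Hence $\rho_{j-p}=\eta^{\pm1}\rho_j$. Summing $p$ consecutive differences gives
$$(1-\eta^{\pm1})\rho_{j+1}=\theta_j+\dots+\theta_{j-p+1}=\theta_jP_r.$$
Together with (3.6), this is (R1).

The same identity shows that $\rho_j/\rho_{j+1}=\varphi_r$. The change of chain multiplies the ratio (3.5) at $(i,j)$ by $\rho_{j+1}/\rho_{j-1}$. It multiplies the ratios at $(i-1,j)$ and $(i+1,j+1)$ by $\rho_j/\rho_{j+1}$. This is (R2).

For $p=3$, exchange the two coordinates and the two chains. Lemma 3.4 and the ratio (3.5) allow this exchange, and the same calculation applies. ∎

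## 4. Proof of Theorem 2.1

The triples $(m_0,m_1,m_2)$ with sum 1 form a triangular lattice. The pairs $(k_0,k_1)$ with sum 1 form a copy of $\mathbb Z$. In the initial seed,
$$\tau_{2i+3j}=(m^{(i)};k^{(j)}),$$
where the $m^{(i)}$ are the vertices of a unit triangle and the $k^{(j)}$ are the ends of a unit segment.

By (R1), a move with $p=2$ reflects the triangle in one of its sides. A move with $p=3$ reflects the segment in one of its ends. Every type is therefore reached. Given an admissible $n$, choose $t$ moves after which some $\tau_r$ is the type of $n$.

By Lemma 3.3 and induction on $t$, the function $\Delta\circ\sigma_1\circ\dots\circ\sigma_t$ carries the resulting seed, and $\sigma_1\circ\dots\circ\sigma_t(e_r)$ has type $\tau_r$. This label differs from $n$ by an element of $\Lambda$. Lemma 3.2(b) now gives
$$\mathrm M_y(R(n))\doteq\Delta(n)\doteq X_r.$$
By Lemma 3.5, $X_r\doteq H(A)H(B)Z(A,B)$, since this product depends only on the type.

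The product is a power series with constant term 1. The polynomial $F_n$ has positive coefficients and is divisible by no variable. Two such series that agree up to a signed monomial are equal. ∎

## 5. Applications of the formula

When the variables have a rotational symmetry, the vertex reduces to one Schur function. For the vertex itself, evaluations of this kind go back to [2, 16]. We include a short proof.

**Theorem 5.1.** *(a) Suppose $y_{r+3}=y_r$ for all $r$. Put $Q=y_0y_2y_4$, and define $t_x$ by $t_0=1$ and $t_{x-1}=y_{2x}t_x$. Then*
$$F_n\doteq\prod_{\text{hooks of }A}\Big(1+\frac{t_{x'}}{t_x}\Big)\prod_{\square\in\mu}(1-Q^{h(\square)})\;s_\mu(t_x:x\in A).$$

*(b) Suppose $y_{r+2}=y_r$ for all $r$. Put $Q=y_0y_1$, and define $t_z$ by $t_0=1$ and $t_{z-1}=y_{3z}t_z$. Then*
$$F_n\doteq\prod_{\text{hooks of }B}\Big(1+\frac{t_{z'}}{t_z}+\frac{t_{z'}^2}{t_z^2}\Big)\prod_{\square\in\lambda}(1-Q^{h(\square)})\;s_\lambda(t_z:z\in B).$$

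*Proof.* In case (a), shift $A$ and $B$ so that the hypotheses of Lemma 3.4 hold. Then $D(A,B)$ is a monomial times an $L\times L$ determinant of path sums.

A north step at abscissa $x'$ of a path from $x$ contributes $t_{x'}/t_x$ to its weight. A path to $z$ may take any number of north steps at each abscissa in $[x_0,x)$. It may take at most $z-z_0$ north steps in total to the left of $x_0$. Put $T=\{t_{x'}:x'<x_0\}$. Since $E(x,z)=t_x^z$, the $(x,z)$ entry is
$$t_x^{z_0}\prod_{x_0\le x'<x}\Big(1-\frac{t_{x'}}{t_x}\Big)^{-1}h_{z-z_0}(T,t_x),$$
where $h_k$ is the complete symmetric function.

The Cauchy–Binet formula, with the Jacobi–Trudi and bialternant formulas [15, Chapter I], gives
$$\det\big(h_{\mu_l+L-l}(T,t_{a_k})\big)_{k,l\le L}=\prod_{k<l\le L}(t_{a_k}-t_{a_l})\sum_\nu s_{\mu/\nu}(T)\,s_\nu(t_{a_1},\dots,t_{a_L}).$$
The sum is $s_\mu(t_x:x\in A)$. The Vandermonde product cancels the denominators with $x'\in A$, leaving one denominator for each hook of $A$. Since $H(A)=\prod(1-t_{x'}^2/t_x^2)$, Theorem 2.1 gives (a). Exchanging the coordinates gives (b). ∎

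Part (a) is a pure product when $\mu$ is empty. This case includes the Aztec dragons treated in [5]. Part (b) is a pure product when $\lambda$ is empty.

**Theorem 5.2.** *For every admissible $n$, the volume generating function $F_n(q,\dots,q)$ equals (1.1). The region has $2^{|\lambda|}3^{|\mu|}$ tilings. The volume of a uniformly random tiling has mean*
$$\sum_l\lambda_l\mu_l+\frac12\sum_{\square\in\lambda}h(\square)+\sum_{\square\in\mu}h(\square)$$
*and variance*
$$\frac14\sum_{\square\in\lambda}h(\square)^2+\frac23\sum_{\square\in\mu}h(\square)^2+2|\lambda||\mu|.$$

*Proof.* Take $t_x=q^{-x}$ in Theorem 5.1(a). The lowest term of the Schur function in (1.1) is $q^{\sum\mu_l(l-\lambda_l)}$, which fixes the monomial.

We have $s_\mu(q,q^2,\dots)=q^{\sum l\mu_l}/\prod_{\square\in\mu}(1-q^{h(\square)})$. So (1.1) equals
$$q^{\sum\lambda_l\mu_l}\prod_{\square\in\lambda}(1+q^{h(\square)})\prod_{\square\in\mu}(1+q^{h(\square)}+q^{2h(\square)})\;W(q),$$
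where
$$W(q)=\frac{s_\mu(q^{1-\lambda_1},q^{2-\lambda_2},\dots)}{s_\mu(q,q^2,\dots)}.$$
Put $q=e^\varepsilon$. The $k$th power sums of the two alphabets have ratio
$$1+(q^k-2+q^{-k})\sum_{l}\sum_{i=1}^{\lambda_l}q^{k(l-i)}=1+k^2|\lambda|\varepsilon^2+O(\varepsilon^3).$$
Each power sum has a simple pole at $\varepsilon=0$. In the power sum expansion of $s_\mu$, the term $p_1^{|\mu|}$ has a nonzero coefficient and is the only term with a pole of order $|\mu|$. Hence
$$W=1+|\lambda||\mu|\varepsilon^2+O(\varepsilon^3).$$
The count, mean and variance follow by expanding $\log F_n$ to second order in $\varepsilon$. ∎

With (2.1) and (2.2), this recovers Theorem 1.1.

The factor $W$ cannot in general be replaced by a product of cyclotomic polynomials. The region $DR^{(1)}_{3,3,2}$ has $\lambda=(2)$ and $\mu=(1)$, and its twelve tilings have generating function
$$(1+q)(1+q^2)(1+q+q^2)(1-q+q^3).$$
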